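# On Cramér's limit theorem for analytic statistics of independent variables

Claude

*Autonomous unpublished manuscript*

## First chapter

Let $S$ be a sum of $n$ independent copies of a centred variable with variance $\sigma^2$ and an exponential moment. Cramér's theorem (¹), in the form later given to it by Petrov (²), states that for $0\le x=o(\sqrt n)$

$$
\frac{P(S>\sigma x\sqrt n)}{1-\Phi(x)}=\exp\Big\{\frac{x^3}{\sqrt n}\,\lambda\Big(\frac{x}{\sqrt n}\Big)\Big\}\Big[1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big],\tag{1}
$$

where $\Phi$ is the normal distribution function and $\lambda$ is a convergent power series.

We ask whether (1) holds, with the same range and remainder, for statistics that are not sums and that may depend on far more than $n$ variables. The guiding example is $\operatorname{Tr}f(H)$, where $H$ is a symmetric $N\times N$ matrix with independent entries $\pm N^{-1/2}$ on and above the diagonal.

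The classical proof needs $\log Ee^{zS}$ to be holomorphic and of order $n$ in a fixed disc. Equivalently, the cumulant of order $\nu$ must be bounded by $\nu!\,C^\nu n$. In our example this is false. Take $n=N$ and $S=\sqrt N(\operatorname{Tr}H^4-E\operatorname{Tr}H^4)$. The single matrix with all entries positive already makes $\log Ee^{zS}$ at least of order $N^{5/2}$ for every $z>0$. One must truncate, and truncation destroys the algebraic structure from which cumulants are usually estimated.

We shall show that no such structure is needed. It is enough that the statistic be holomorphic, with bounded gradient, near the typical configurations.

Fix $0<\delta<1$ and integers $n\le m$. Let $(X_i,Z_i)$, $1\le i\le m$, be independent pairs of real variables, with $|X_i|\le1$ and with $Z_i=0$ for $i>n$. Their laws may differ and may be discrete. For a real Borel function $F$ on $[-1,1]^m$, put

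$$
S=Z_1+\dots+Z_n+F(X_1,\dots,X_m).
$$

We write $|w|$ for the Euclidean norm and $g$ for a standard normal vector in $\mathbb R^m$, with law $\gamma$.

**Condition A.** *We have $EZ_i=0$, $Ee^{\delta|Z_i|}\le1/\delta$, $EF(X)=0$ and $EF(X)^4\le e^{\sqrt n}/\delta$. There are a convex Borel set $\mathcal G\subset[-1,1]^m$ and a seminorm $\|\cdot\|$ on $\mathbb C^m$, with*

$$
P(X\notin\mathcal G)\le e^{-\delta n}/\delta,\qquad \|w\|\le|w|,\qquad E\|g\|\le\sqrt n,
$$

*such that $F$ extends holomorphically to*

$$
D=\{w\in\mathbb C^m:\ \operatorname{dist}(w_i,[-1,1])<\delta\text{ for all }i,\ \ \|w-x\|<\delta\sqrt n\text{ for some }x\in\mathcal G\},
$$

*and on $D$*

$$
\max_i|\partial_iF|\le1,\qquad \sum_i|\partial_iF|^2\le n .
$$

Until Chapter VI, the letters $c,C$ and the symbols $O$ denote constants depending on $\delta$ alone, and $n$ is assumed larger than such a constant. Nothing depends on $m$. Our fundamental result is the following.

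**Theorem 1.** *Assume Condition A and $\operatorname{Var}S=\sigma^2n\ge\delta n$. There is a function $\lambda$, holomorphic and bounded by $C$ for $|t|\le c$, such that (1) holds for $0\le x\le c\sqrt n$. The same formula holds for $-S$, with $-\lambda(-t)$ in place of $\lambda(t)$.*

The case $F=0$ is the theorem of Cramér and Petrov. Chapters II and III contain the two constructions on which the proof rests, and Chapter IV completes it. In Chapter V an additional Condition B gives exact asymptotics when $x$ is proportional to $\sqrt n$. In Chapter VI we deduce (1) for linear eigenvalue statistics in the range $x\le c\sqrt N$, which is optimal in general, and compare with earlier work.

We use three standard facts (³).

* If $f$ is real and $L$-Lipschitz, then $Ee^{s(f(g)-Ef(g))}\le e^{s^2L^2/2}$.
* (Talagrand.) If $f$ is convex and $L$-Lipschitz, then $P(|f(X)-Ef(X)|>t)\le Ce^{-ct^2/L^2}$, with absolute constants.
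* (Esseen.) Let $G_1$ be a distribution function and $G_2$ a function of bounded variation with the same limits at $\pm\infty$ and with $|G_2'|\le L$. If $\hat G_1,\hat G_2$ are their Fourier–Stieltjes transforms, then for every $T>0$, with an absolute constant,
$$\sup|G_1-G_2|\le C\int_{-T}^T|\hat G_1(s)-\hat G_2(s)|\frac{ds}{|s|}+\frac{CL}{T}.$$

## Chapter II

We begin with normal variables. For complex $z$ the Esscher transform is not a probability measure, and we must exclude cancellation in its total mass. We do so by running a diffusion in the complex domain (⁴).

Put

$$
K=\{u\in\mathbb C^m:\ \max|u_i|\le1,\ |u|\le\sqrt n\}.
$$

This set is convex, and stable under conjugation and under multiplication by complex numbers of modulus at most 1. Hence it contains the real and imaginary parts of its points.

**Lemma 1.** *Let $0<r\le1$, let $A\subset\mathbb R^m$ be a nonempty Borel set, $\varepsilon=\gamma(A^c)$, and let $d(x)$ be the Euclidean distance to $A$. Suppose that $V$ is holomorphic on*

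$$
U=\{x+iy:\ d(x)<r\sqrt n,\ y\in r\operatorname{int}K\},
$$

*with $|V|\le n$ and $\nabla V\in K$. Then, for complex $|z|\le r/24$,*

$$
\Big|\int_Ae^{zV}d\gamma\Big|\ge e^{-n|z|}-C_r\,\varepsilon\, e^{n|z|},
$$

*where $C_r$ depends only on $r$.*

*Proof.* Let $w=x+iy$ with $d(x)\le r\sqrt n/2$ and $y\in\frac r4K$. Then $w+\frac r4K\subset U$. By Cauchy's formula the Hessian $Q=\nabla^2V(w)$ maps $K$ into $\frac4rK$, and so does $\bar Q$. Since $Q$ is symmetric, $Q^*Q=\bar QQ$, whose spectral radius is therefore at most $(4/r)^2$. Thus the Euclidean operator norm of $Q$ is at most $4/r$.

By mollifying a function of $d$, choose a smooth $\chi:\mathbb R^m\to[0,1]$ with bounded derivatives, equal to 1 where $d\le r\sqrt n/4$ and to 0 where $d\ge r\sqrt n/2$, with $|\nabla\chi|\le8/(r\sqrt n)$. For $y\in\frac r4K$ set

$$
v(w)=\chi(x)V(w),\qquad b(w)=\chi(x)\nabla V(w).
$$

Then $|v|\le n$ and $b\in K$. The real differentials satisfy, in Euclidean operator norm,

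$$
|Dv|\le9\sqrt n/r,\qquad |Db|\le12/r,
$$

and they are complex-linear wherever $d(x)<r\sqrt n/4$.

Let $B$ be a Brownian motion in $\mathbb R^m$, and consider

$$
dW_t=(-W_t+zb(W_t))\,dt+\sqrt2\,dB_t,\qquad W_0=x+iy,\quad y\in\tfrac r8K.
$$

Let $G_t$ be the real solution with $z=0$ and $G_0=x$. Variation of constants gives

$$
W_t-G_t-ie^{-t}y=z\int_0^te^{s-t}b(W_s)\,ds\in(1-e^{-t})|z|K.\tag{2}
$$

So $\operatorname{Im}W_t$ stays in $\frac r8K$. We may therefore cut off $v$ and $b$ smoothly in $y$, outside a neighbourhood of $\frac r8K$, without affecting these trajectories. They then have bounded derivatives of all orders on $\mathbb C^m$. Hence $u(t,w)=E[v(W_t)\mid W_0=w]$ is smooth, has bounded space derivatives on bounded time intervals, and satisfies the backward equation.

*The function $u$ is almost holomorphic.* The real Jacobian $J_t$ of the flow solves $J'=(-I+zDb)J$. Since $|zDb|\le\frac12$, we have $|J_t|\le e^{-t/2}$, and hence

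$$
|Du(t,\cdot)|\le C_r\sqrt n\,e^{-t/2}.\tag{3}
$$

For a real-linear map $L$, let $[L]=L\circ i-iL$ be its commutator with multiplication by $i$. Then

$$
[J]'=(-I+zDb)[J]+z[Db]J,\qquad [J_0]=0.
$$

Take $y=0$. By (2), $[Db]$ and $[Dv]$ vanish at $W_s$ whenever $G_s\in A$. Consequently

$$
|[J_t]|\le e^{-t/2}\int_0^t\mathbf 1\{G_s\notin A\}\,ds.
$$

Moreover $[Du]=E\big(Dv(W_t)[J_t]+[Dv(W_t)]J_t\big)$. If $x$ has law $\gamma$, so has each $G_s$. We conclude that

$$
\int|[Du(t,x)]|\,d\gamma(x)\le C_r\sqrt n\,(1+t)e^{-t/2}\varepsilon.\tag{4}
$$

*A differential inequality.* At a real point the backward equation reads

$$
\partial_tu=\Delta_xu-x\cdot\nabla_xu+zb\cdot\nabla_xu+[Du](\operatorname{Im}(zb)).
$$

Gaussian integration by parts gives

$$
\frac d{dt}\int u\,e^{zv}d\gamma=\int\Big(z(b-\nabla_xv)\cdot\nabla_xu+[Du](\operatorname{Im}(zb))\Big)e^{zv}d\gamma.
$$

The vector $b-\nabla_xv=-V\nabla\chi$ vanishes on $A$ and has length at most $8\sqrt n/r$. By (3) and (4), the right side has modulus at most $C_rn\varepsilon(1+t)e^{-t/2}e^{n|z|}$.

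Put $M(z)=\int e^{zv}d\gamma$. At $t=0$ the integral $\int ue^{zv}d\gamma$ equals $M'(z)$. As $t\to\infty$ it equals $u(t,0)M(z)+o(1)$ by (3), and $|u(t,0)|\le n$. Therefore

$$
|M'(z)|\le n|M(z)|+C_rn\varepsilon e^{n|z|}.
$$

Integrating along a ray, from $M(0)=1$, we obtain $|M(z)|\ge e^{-n|z|}-C_r\varepsilon e^{n|z|}$. Finally $v=V$ on $A$, and $A^c$ contributes at most $\varepsilon e^{n|z|}$ to $|M(z)|$. ∎

## Chapter III

A variable with two values is not an analytic function of a normal variable. For holomorphic test functions, however, it can be replaced by a complex variable that is (⁵). We need this replacement to be small in the seminorm of Condition A.

**Lemma 2.** *Let $0<\eta\le\frac1{10}$, and let $\Omega$ be the set of complex numbers within $2\eta$ of $[-1,1]$. There are constants $\varrho>1$, $r>0$, $L$, depending only on $\eta$, and maps $\psi_x:\{|\lambda|\le\varrho\}\to\Omega$, $x\in[-1,1]$, holomorphic in $\lambda$ and continuous in $x$, with $\psi_x(0)=x$ and the following property.*

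*Let $X$ take values in $[-1,1]$, and let $\zeta$ be independent of $X$ and uniform on the unit circle. Then*

$$
\psi_X(\zeta)=\varphi(G),
$$

*where $G$ is a standard normal variable determined by $(X,\zeta)$, and $\varphi$ is a holomorphic map from the strip $|\operatorname{Im}u|<r$ into $\Omega$ with $|\varphi'|\le L$. If $\xi$ is an integrable complex variable and $(X,\xi)$ is independent of $\zeta$, then $E(\xi\mid G=u)$ extends holomorphically to this strip, with modulus at most $L\,E|\xi|$.*

*Proof.* Let $\theta$ map the unit disc conformally onto the interior of the ellipse with foci $\pm1$ and minor semi-axis $\eta$. This ellipse lies within $\eta$ of $[-1,1]$. By reflection, $\theta$ extends to a slightly larger disc, with values in $\Omega$. The points $a=\theta^{-1}(x)$, $x\in[-1,1]$, form a compact subset of the unit disc. For $\varrho$ close to 1 we may therefore put

$$
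\psi_x(\lambda)=\theta\Big(\frac{\lambda+a}{1+\bar a\lambda}\Big).
$$

Write $\psi_X(\zeta)=\theta(e^{i\tau})$ with $0\le\tau<2\pi$. Given $X=x$, the angle $\tau$ has the Poisson density

$$
p_x(t)=\frac1{2\pi}\,\frac{1-|a|^2}{(1-ae^{-it})(1-\bar ae^{it})}.
$$

There are $s,c_0>0$, depending only on $\eta$, such that on the strip $|\operatorname{Im}t|<s$ the $p_x$ are holomorphic and uniformly bounded, $\operatorname{Re}p_x\ge c_0$, and $\theta(e^{it})$ lies in $\Omega$ and has bounded derivative.

Let $p=Ep_X$ and $Q(t)=\int_0^tp$. Then $|Q(t)-Q(t')|\ge c_0|t-t'|$ on the strip, and $Q(\mathbb R)=\mathbb R$. Hence $Q$ has a holomorphic inverse $q$ on the strip of half-width $c_0s$, with $|q'|\le1/c_0$.

The variable $G=\Phi^{-1}(Q(\tau))$ is standard normal. Since $|\Phi'(u)|\le1$ for $|\operatorname{Im}u|\le1$, the function $t(u)=q(\Phi(u))$ is holomorphic, with bounded derivative, for $|\operatorname{Im}u|<r=\min(1,c_0s)$. It remains to take

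$$
\varphi(u)=\theta(e^{it(u)}),\qquad E(\xi\mid G=u)=\frac{E[\xi\,p_X(t(u))]}{p(t(u))}.\qquad∎
$$

Put $\kappa=\delta/16$ and fix $\eta<\min(\delta/2,1/10)$ with $\eta\le E(\kappa g_1-3)_+$. Apply Lemma 2 to each coordinate, using independent $\zeta_1,\dots,\zeta_m$ that are independent of all the $(X_i,Z_i)$. Write

$$
W(\lambda)=\big(\psi_{X_i}(\lambda\zeta_i)\big)_{i\le m}.
$$

Thus $W(0)=X$, while $W(1)=\varphi(G)=(\varphi_i(G_i))_{i\le m}$ with $G$ of law $\gamma$. Consider the event

$$
\mathcal E=\Big\{X\in\mathcal G,\ \max_{|\lambda|\le1}\|W(\lambda)-X\|\le\delta\sqrt n/2\Big\}.
$$

On $\mathcal E$ the whole disc $W(\lambda)$, $|\lambda|\le1$, lies in $D$. Also, $\mathcal E$ is unchanged when all the $\zeta_i$ are rotated through one angle.

**Lemma 3.** $P(\mathcal E^c)\le Ce^{-cn}$.

*Proof.* Condition on $X$ and put $\xi=W(\varrho)-X$. The $\xi_i$ are independent, $|\xi_i|\le3$, and $E\xi_i=E\xi_i^2=0$ by the mean value property. Hence $E(\operatorname{Re}\xi_i)^2=E(\operatorname{Im}\xi_i)^2\le4\eta^2$.

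Let $Y$ be any of $\pm\operatorname{Re}\xi_i$, $\pm\operatorname{Im}\xi_i$. For $0\le t\le3$,

$$
E(Y-t)_+\le\tfrac12E|Y|\le\eta\le E(\kappa g_1-t)_+ .
$$

The inequality between the outer terms is trivial for $t>3$, and follows for $t<0$ by applying it to $-Y$, since the means vanish. So $Y$ is dominated by $\kappa g_1$ in the convex order.

Apply the Cauchy–Schwarz inequality to the real and imaginary parts, and replace their coordinates one at a time by those of $\kappa g$. This gives

$$
Ee^{\sqrt n\|\xi\|}\le Ee^{2\kappa\sqrt n\|g\|}\le e^{2\kappa n+2\kappa^2n}\le e^{\delta n/4}.
$$

The function $\lambda\mapsto\exp(\sqrt n\|W(\lambda)-X\|)$ is subharmonic. Its maximum on the unit disc is at most $(\varrho+1)/(\varrho-1)$ times its mean on $|\lambda|=\varrho$. On that circle $W(\lambda)-X$ has the law of $\xi$. Markov's inequality and the bound on $P(X\notin\mathcal G)$ finish the proof. ∎

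## Chapter IV

Write $\Sigma=Z_1+\dots+Z_n$ and introduce the truncated statistic

$$
T=\Sigma+F(X)\mathbf 1\{|F(X)|\le n\}.
$$

**Theorem 2.** *Under Condition A, $P(|F(X)|>3n/4)\le Ce^{-cn}$, and for all complex $|z|\le c$,*

$$
\tfrac12e^{-Cn|z|}\le|Ee^{zT}|\le e^{Cn|z|}.\tag{5}
$$

*The cumulant of $T$ of order $\nu$ is bounded in modulus by $\nu!\,C^\nu n$ for every $\nu\ge1$.*

*Proof.* Since $D$ is convex, $F$ is $\sqrt n$-Lipschitz on $D$. Extend it from $D$ to a $2\sqrt n$-Lipschitz function $\hat F$ on $\mathbb C^m$, and put $a=E\hat F(W(1))$. Gaussian concentration, applied to the real and imaginary parts of $\hat F\circ\varphi$, gives for $s>0$

$$
Ee^{s|\hat F(W(1))-a|}\le4e^{Cs^2n}.\tag{6}
$$

On $\mathcal E$, $F(X)$ is the mean of $\hat F(W(\lambda))$ over $|\lambda|=1$. By Jensen's inequality,

$$
E\big[e^{s|F(X)-a|};\mathcal E\big]\le4e^{Cs^2n}.\tag{7}
$$

Thus $F(X)$ and $\hat F(W(1))$ both lie within $n/4$ of $a$, outside an event of probability $Ce^{-cn}$. Since $EF(X)=0$ and $EF(X)^4\le e^{\sqrt n}/\delta$, this forces $|a|\le n/2$. The first assertion follows. It also follows that the set

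$$
A=\Big\{u\in\mathbb R^m:\ \inf_{x\in\mathcal G}\|\varphi(u)-x\|\le\delta\sqrt n/2,\ \ |\hat F(\varphi(u))|\le n\Big\}
$$

satisfies $\gamma(A^c)\le Ce^{-cn}$.

For $0\le s\le\delta$, Jensen's inequality gives $Ee^{s|\Sigma|}\le e^{Cns}$, which yields the upper bound in (5).

For the lower bound, the mean value property and the rotation invariance of $\mathcal E$ give the exact identity

$$
E\big[e^{z\Sigma+zF(X)};\mathcal E\big]=E\big[e^{z\Sigma+z\hat F(W(1))};\mathcal E\big].
$$

We now alter both sides on events of probability $Ce^{-cn}$. By Hölder's inequality, (6) and (7),

$$
Ee^{zT}=E\big[e^{z\Sigma+zF(\varphi(G))};\,G\in A\big]+O(e^{Cn|z|-cn}).\tag{8}
$$

Fix a small $z\neq0$. Given $G$, the $Z_i$ are independent. Lemma 2 with $\xi=e^{zZ_i}-1$, for which $E|\xi|\le C|z|$, shows that

$$
E(e^{zZ_i}\mid G_i=u)=e^{z\ell_i(u)},
$$

where $\ell_i$ is holomorphic and bounded by $C$ on the strip. After halving $r$ we also have $|\ell_i'|\le C$. The expectation on the right of (8) is therefore $\int_Ae^{zV}d\gamma$, with

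$$
V(u)=F(\varphi(u))+\sum_{i\le n}\ell_i(u_i).
$$

Decrease $r$ so that $2Lr<\delta/2$, and let $U$ be the domain of Lemma 1. Each $u\in U$ is within $2r\sqrt n$ of some $u'\in A$, so $|\varphi(u)-\varphi(u')|<\delta\sqrt n/2$. The coordinates of $\varphi(u)$ lie in $\Omega$. Hence $\varphi(u)\in D$ and $|F(\varphi(u))|\le2n$.

Thus $V$ is holomorphic on $U$, with $|V|\le C_1n$ and $\nabla V\in C_1K$ for a constant $C_1$. Lemma 1, applied to $V/C_1$ and $C_1z$, together with (8), gives

$$
|Ee^{zT}|\ge e^{-C_1n|z|}-Ce^{Cn|z|-cn}.
$$

This proves (5) in a sufficiently small fixed disc. There $\log Ee^{zT}$ is holomorphic and has real part at most $Cn$. The Borel–Carathéodory inequality bounds its modulus by $Cn$ on a smaller disc, and Cauchy's estimates bound the cumulants. ∎

*Proof of Theorem 1.* From this point we follow Cramér's method (¹), (⁶). We have $E(S-T)^2\le Ce^{-cn}$. Put

$$
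T_0=T-ET,\qquad k(z)=\frac1n\log Ee^{zT_0},\qquad\sigma_0^2=k''(0).
$$

Then $ET$ and $\sigma_0-\sigma$ are $O(e^{-cn})$, and $k$ is holomorphic and bounded in a fixed disc. For $|t|\le c$ the equation $k'(h)=\sigma_0t$ has a holomorphic solution $h=t/\sigma_0+O(t^2)$. Define

$$
\alpha(t)=hk'(h)-k(h),\qquad t^3\lambda(t)=\tfrac12t^2-\alpha(t).\tag{9}
$$

The function $\lambda$ is holomorphic and bounded. Its coefficients are Cramér's expressions in the numbers $k^{(\nu)}(0)$. For instance, $\lambda(0)=k'''(0)/6\sigma_0^3$.

Let $t=x/\sqrt n\ge0$. Let $\bar F$ be the distribution function of $(T_0-nk'(h))/\sqrt{nk''(h)}$ under the probability $e^{hT_0-nk(h)}dP$. By Taylor's formula its characteristic function is $\exp(-s^2/2+O(|s|^3/\sqrt n))$ for $|s|\le c\sqrt n$. Esseen's inequality gives

$$
\sup|\bar F-\Phi|\le C/\sqrt n.\tag{10}
$$

With $\beta=h\sqrt{nk''(h)}=x(1+O(t))$, we have

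$$
P(T_0>\sigma_0x\sqrt n)=e^{-n\alpha(t)}\int_{(0,\infty)}e^{-\beta y}\,d\bar F(y).\tag{11}
$$

By (10) the integral equals $\Psi(\beta)+O(n^{-1/2})$, where $\Psi(\beta)=e^{\beta^2/2}(1-\Phi(\beta))$. This function is of order $1/(1+\beta)$, and $|\Psi'/\Psi|\le C/(1+\beta)$. The integral is thus $\Psi(x)[1+O((1+x)/\sqrt n)]$. By (9), this is (1) for $T_0$.

Finally,

$$
P(S>\sigma x\sqrt n)=P(T_0>\sigma_0x'\sqrt n)+O(e^{-cn}),\qquad x'=x+O(e^{-cn}).
$$

For $x\le1$, formula (1) follows from (10) with $h=0$. For $x\ge1$ the main term is at least $ce^{-2x^2}$, so both errors are absorbed when $x/\sqrt n$ is below a small constant. The lower tail follows by changing the sign of $S$. ∎

In particular,

$$
\sup_x|P(S\le\sigma x\sqrt n)-\Phi(x)|\le C/\sqrt n,\tag{12}
$$

and the ratio in (1) tends to 1 for $x=o(n^{1/6})$.

## Chapter V

When $x$ is proportional to $\sqrt n$, Theorem 1 determines the probability only up to a bounded factor. Lattice sums show that a further hypothesis is needed to remove this factor.

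**Condition B.** *All $Z_i$ vanish. The variables $X_1,\dots,X_n$ have densities lying between $\delta$ and $1/\delta$ on $[-1,1]$. With probability at least $1-e^{-\delta n}/\delta$, we have $X\in\mathcal G$ and $\sum_{i\le n}|\partial_iF(X)|\ge\delta n$.*

The other $m-n$ variables remain arbitrary.

**Theorem 3.** *Add Condition B to the hypotheses of Theorem 1. For every fixed $0<t\le c$, with $h$ and $\alpha$ as in (9),*

$$
P(S>\sigma tn)=\frac{e^{-n\alpha(t)}}{h\sqrt{2\pi nk''(h)}}\,[1+o(1)]\qquad(n\to\infty),
$$

*where the remainder is controlled in terms of $\delta$, $t$ and $n$ alone.*

*Proof.* Let $c_1>0$ be a small constant, and let $\Lambda>c_1$ be arbitrary. We claim that there is $c>0$, independent of $\Lambda$, such that

$$
|Ee^{wT}|\le\frac{C_\Lambda}{n}Ee^{hT}\qquad\text{for }w=h+is,\quad0\le h\le c,\quad c_1\le|s|\le\Lambda.\tag{13}
$$

Divide $[-1,1]$ into equal cells of length between $\delta/16$ and $\delta/8$. For $i\le n$, let $X^{(i)}$ be obtained from $X$ by drawing $X_i$ afresh from its law conditioned on its cell. The pair $(X,X^{(i)})$ is exchangeable. Put

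$$
\Theta(x)=\sum_{i\le n}E\big[1-e^{w(T(X^{(i)})-T(X))}\,\big|\,X=x\big].
$$

Let $\mathcal A$ be the set of $x\in\mathcal G$ with $\sum_{i\le n}|\partial_iF(x)|\ge\delta n$ and $|F(x)|\le n-1$. By Theorem 2, $P(X\notin\mathcal A)\le Ce^{-cn}$. For $x\in\mathcal A$ we may replace $T$ by $F$ in $\Theta(x)$. Also $D$ contains the polydisc about $x$ of radius $\delta/2$ in the first $n$ coordinates.

*First, $\operatorname{Re}\Theta\ge cn$ on $\mathcal A$.* At least $\delta n/2$ indices satisfy $|\partial_iF(x)|\ge\delta/2$. For each of them, Cauchy's estimate gives an interval of length $c$ in the cell, with endpoint $x_i$, on which $\delta/4\le|\partial_iF|\le1$. A change of variable then shows that

$$
E\big[1-\cos s(F(X^{(i)})-F(X))\,\big|\,X=x\big]\ge c\int_0^{c}(1-\cos sy)\,dy.
$$

This is bounded below uniformly for $|s|\ge c_1$. The other indices give nonnegative terms, and the presence of $h$ changes the sum by $O(hn)$.

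*Second, if $x,x'\in\mathcal A$ differ only in coordinate $j\le n$, within one cell, then $|\Theta(x)-\Theta(x')|\le C_\Lambda$.* Suppose $f$ is holomorphic and bounded by 1 on a unit polydisc, and let $a_{i\nu}$ be its Taylor coefficient of $v_i^\nu$. Then $\sum_i|a_{i\nu}|\le1$ for each $\nu\ge1$. Indeed, for fixed phases $\theta_i$, average $f((\lambda\theta_i\omega_i)_i)$ over independent $\nu$-th roots of unity $\omega_i$. The coefficient of $\lambda^\nu$ in the result is $\sum_ia_{i\nu}\theta_i^\nu$, and it has modulus at most 1. Hence

$$
\sum_i|f(v_ie_i)-f(0)|\le1\qquad\text{whenever all }|v_i|\le\tfrac14 .
$$

Apply this, after rescaling, to the increment of $F$ between $x_j$ and $x_j'$, viewed as a function of the other coordinates $i\le n$. The mixed second differences of $F$ in the pairs $(i,j)$ then have moduli summing to at most 1. This proves the second assertion.

Now let $\Xi=\mathbf 1_{\mathcal A}/\Theta$. By exchangeability,

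$$
E[e^{wT};X\in\mathcal A]=\sum_{j\le n}E\big[\Xi(X)\big(e^{wT(X)}-e^{wT(X^{(j)})}\big)\big]=\sum_{j\le n}E\big[e^{wT(X)}\big(\Xi(X)-\Xi(X^{(j)})\big)\big].
$$

The last difference has modulus at most $C_\Lambda n^{-2}$ when both points lie in $\mathcal A$, and at most $C/n$ otherwise. Hence

$$
|Ee^{wT}|\le C_\Lambda n^{-1}Ee^{hT}+Ce^{hn-cn}.
$$

Since $Ee^{hT}\ge e^{hET}\ge\frac12$, this proves (13).

Compare $\bar F$ with

$$
\Phi_1(y)=\Phi(y)+\frac{k'''(h)}{6k''(h)^{3/2}\sqrt n}(1-y^2)\Phi'(y),
$$

using Esseen's inequality up to the frequency $\Lambda\sqrt{nk''(h)}$. Frequencies below $c_1\sqrt{nk''(h)}$ contribute $O(1/n)$, by Taylor's formula. The others contribute at most $C_\Lambda/n$, by (13). Thus

$$
\sup|\bar F-\Phi_1|\le \frac{C_\Lambda}n+\frac C{\Lambda\sqrt n}.
$$

As $\Lambda$ is arbitrary, the left side is $o(n^{-1/2})$. Here $\beta$ is of order $\sqrt n$, so the integral in (11) equals $(1+o(1))/(\beta\sqrt{2\pi})$. We pass from $T_0$ to $S$ as before. ∎

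## Chapter VI

We return to random matrices. Let $Y_1,\dots,Y_l$ be independent real $N\times N$ matrices. Each either has independent entries, or is symmetric with independent entries on and above the diagonal. The entries are centred and bounded by $b/\sqrt N$, and their laws are otherwise arbitrary. Let $H$ be a fixed symmetric real polynomial in the $Y_j$, in deterministic real matrices of operator norm at most $b$, and in their transposes. This includes Wigner matrices, variance profiles, deformations and sample covariance matrices.

Fix $R>\limsup_N\max_jE\|Y_j\|_{\rm op}$. Let $J$ be a compact interval that contains the spectrum of $H$ whenever the $Y_j$ are replaced by real matrices of the same symmetry type and of norm at most $R$. For a standard Wigner matrix, any compact interval containing $[-2,2]$ in its interior will do.

Let $f:\mathbb R\to\mathbb R$ be a Borel function of polynomial growth, and put

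$$
L_N=\operatorname{Tr}f(H)-E\operatorname{Tr}f(H),\qquad s_N^2=EL_N^2 .
$$

We assume $\liminf s_N>0$. Constants may now depend on all these data, but not on $N$, which is taken large.

**Theorem 4.** *If $f$ is real-analytic near $J$, then for $0\le x\le c\sqrt N$,*

$$
\frac{P(L_N>s_Nx)}{1-\Phi(x)}=\exp\Big\{\frac{x^3}{\sqrt N}\lambda_N\Big(\frac x{\sqrt N}\Big)\Big\}\Big[1+O\Big(\frac{1+x}{\sqrt N}\Big)\Big],
$$

*where the $\lambda_N$ are holomorphic and uniformly bounded in a fixed disc. The same holds for the lower tail, and $\sup_x|P(L_N\le s_Nx)-\Phi(x)|\le C/\sqrt N$.*

*Proof.* Let the $X_i$ be the independent entries multiplied by $\sqrt N/b$. For $w\in\mathbb C^m$, let $Y_j(w)$ and $H(w)$ be the corresponding complex matrices. With a small constant $\kappa$, take

$$
n=N,\qquad Z_i=0,\qquad F=\kappa\sqrt NL_N,\qquad\|w\|=\kappa\sqrt N\max_j\|Y_j(w)\|_{\rm op},
$$

and let $\mathcal G$ be the convex subset of the cube on which all $\|Y_j\|_{\rm op}\le R$.

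Talagrand's inequality gives $P(X\notin\mathcal G)\le Ce^{-cN}$. The operator norm is at most the Hilbert–Schmidt norm, and a Gaussian matrix has expected norm $O(\sqrt N)$, so the seminorm is admissible. On the cube, $F$ is bounded by a power of $N$.

For $w\in D$, the matrix $H(w)$ is within $O(\delta)$, in operator norm, of a real symmetric matrix with spectrum in $J$. For small $\delta$ its resolvent is therefore bounded on a fixed contour around $J$. Cauchy's integral defines $f(H(w))$ holomorphically and bounds $\|f'(H(w))\|_{\rm op}$. By cyclicity of the trace,

$$
d\operatorname{Tr}f(H)=\operatorname{Tr}\big(f'(H)\,dH\big)=\sum_j\operatorname{Tr}(M_j\,dY_j),\qquad\|M_j\|_{\rm op}\le C.
$$

Each $\partial_iF$ is thus $\kappa b$ times an entry of some $M_j$, or times the sum of two transposed entries. Consequently $|\partial_iF|\le C\kappa$ and

$$
\sum_i|\partial_iF|^2\le C\kappa^2\sum_j\|M_j\|_{\rm HS}^2\le C\kappa^2N.
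$$

Choose first $\kappa$, then $\delta$, small enough, and apply Theorem 1 and (12). ∎

For a Wigner matrix and $f(t)=t$, the trace is a normalized sum of $N$ independent variables. Diagonal signs then show that neither the order $\sqrt N$ of the range nor the remainder can be improved in general.

Theorem 3 also applies to a standard Wigner matrix, provided the rescaled diagonal entries have densities as in Condition B and $f'$ has nonzero integral against the semicircle law. List the diagonal entries first. On $\mathcal G$ we then have $\sum_{i\le N}\partial_iF=\kappa b\operatorname{Tr}f'(H)$. By Wigner's theorem and the concentration of the spectral measure (⁷), this has modulus at least $cN$ outside an event of probability $Ce^{-cN}$. We obtain the exact asymptotics of $P(L_N>s_Nt\sqrt N)$ for small fixed $t>0$.

On the logarithmic scale, analyticity of $f$ is not needed.

**Theorem 5.** *Let $H=B+Y_1$, with $Y_1$ symmetric and $B$ symmetric, deterministic and of bounded norm. Let $f$ be of class $C^2$ near $J$. If $x\to\infty$ and $x=o(\sqrt N)$, then $\log P(L_N>s_Nx)\sim-x^2/2$.*

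*Proof.* Choose a polynomial $p$ such that the first two derivatives of $f-p$ are bounded by $\epsilon$ on $J$. On $J$, $f-p$ is the difference of two convex $C\epsilon$-Lipschitz functions on $\mathbb R$. Their traces at $H$ are convex $C\epsilon$-Lipschitz functions of $X$ (⁷).

By Talagrand's inequality, the centred trace of $(f-p)(H)$ has variance at most $C\epsilon^2+o(1)$. It exceeds $\sqrt\epsilon\,x$ in modulus with probability at most $Ce^{-cx^2/\epsilon}+Ce^{-cN}$. Apply Theorem 4 to $p$ at the levels $s_Nx\pm\sqrt\epsilon\,x$, and let $N\to\infty$, then $\epsilon\to0$. ∎

Condition A is not confined to matrices. Let $\bar V$ be the mean of $n$ vectors in $[-1,1]^d$, all of whose coordinates are independent and centred, with $d\le n$. Let $f:\mathbb R^d\to\mathbb R$ be 1-Lipschitz and extend holomorphically, with $|\nabla f|\le1$, to the ball of radius 3 in $\mathbb C^d$. Take

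$$
F=n\big(f(\bar V)-Ef(\bar V)\big),\qquad\|w\|=\sqrt n\,|\bar V(w)|,\qquad\mathcal G=\{|\bar V|\le2\}.
$$

Then $E\|g\|\le\sqrt d$ and $\sum|\partial_iF|^2=n|\nabla f|^2$, while Talagrand's inequality controls $P(X\notin\mathcal G)$. So (1) holds whenever $n\operatorname{Var}f(\bar V)$ is bounded below, even when the dimension equals the sample size.

We end with earlier work. For statistics other than sums, relative error estimates have come mainly from cumulant bounds (⁶) and from Stein's method (⁸). Chatterjee (⁹) obtained central limit theorems from bounds on derivatives, with additive errors. Barvinok (¹⁰) proved zero-free regions for partition functions under conditions on the individual interaction terms, imposed at all configurations. The example in the first chapter shows why a global bound on the Laplace transform cannot give Theorem 4.

For linear eigenvalue statistics the central limit theorem is classical, and nearly optimal rates and non-Gaussian corrections are known (¹¹). Dembo, Guionnet and Zeitouni (¹²) studied moderate deviations for Gaussian ensembles. The closest result is that of Bao and Munoz George (¹³), who bound all cumulants of traces of polynomials, allowing subexponential entries, and deduce a Cramér-type correction. Their bounds depend on the degree and concern the untruncated trace. To our knowledge, the full formula (1) in the range $x\le c\sqrt N$ was not known for nonlinear $f$ and general bounded entries.

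Our results require the arguments of $F$ to be bounded. For matrices they reach probabilities $e^{-cN}$, and they do not settle the large deviation problem at speed $N^2$ (¹⁴).

---

### Notes

(¹) H. Cramér, Sur un nouveau théorème-limite de la théorie des probabilités, *Actualités Sci. Indust.* 736 (1938). Translation by H. Touchette, arXiv:1802.05988.

(²) V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975, Chap. VIII.

(³) S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford, 2013, Chaps. 5 and 7; Petrov, *l. c.*, Chap. V.

(⁴) This is the complex Langevin equation of G. Parisi, *Phys. Lett. B* 131 (1983), and J. R. Klauder (1983). Its formal justification by integration by parts is discussed by G. Aarts, E. Seiler, I.-O. Stamatescu, arXiv:0912.3360. Complex Markov chains were used to exclude zeros by J. Liu, C. Wang, Y. Yin, Y. Yu, arXiv:2411.06857. The point of Lemma 1 is the estimate (4), which permits localization.

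(⁵) Positive representations of measures on holomorphic test functions go back to L. L. Salcedo, *J. Math. Phys.* 38 (1997), and D. Weingarten, *Phys. Rev. Lett.* 89 (2002). See also E. Seiler, J. Wosiek, arXiv:1702.06012.

(⁶) L. Saulis, V. A. Statulevičius, *Limit Theorems for Large Deviations*, Kluwer, 1991; V. Féray, P.-L. Méliot, A. Nikeghbali, *Mod-φ Convergence*, Springer, 2016; H. Döring, S. Jansen, K. Schubert, arXiv:2102.01459.

(⁷) A. Guionnet, O. Zeitouni, Concentration of the spectral measure for large matrices, *Electron. Commun. Probab.* 5 (2000). For a convex $L$-Lipschitz function $f$, the trace $\operatorname{Tr}f(B+Y_1)$ is a convex $CL$-Lipschitz function of $X$, so Talagrand's inequality applies to it.

(⁸) L. H. Y. Chen, X. Fang, Q.-M. Shao, *Ann. Probab.* 41 (2013); X. Fang, Y. Koike, *Electron. J. Probab.* 28 (2023).

(⁹) S. Chatterjee, *Probab. Theory Related Fields* 143 (2009).

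(¹⁰) A. Barvinok, arXiv:1503.07463 and arXiv:2406.04179.

(¹¹) A. Lytova, L. Pastur, arXiv:0809.4698; Z. Bao, Y. He, arXiv:2103.05402; L. Erdős, O. Kolupaiev, arXiv:2609.03924.

(¹²) A. Dembo, A. Guionnet, O. Zeitouni, *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003).

(¹³) Z. Bao, D. Munoz George, arXiv:2411.11341.

(¹⁴) See T. Buc-d'Alché, E. Hiesmayr, arXiv:2612.48245.
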